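\documentclass[]{amsart}
\usepackage{amssymb, enumitem, mathtools}
\usepackage[breaklinks]{hyperref}

\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\m}[1]{\mathbb{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\ty}[1]{\mathbf{#1}}
\newcommand{\SP}{\mathbf{SP}}
\newcommand{\idem}{\mathrm{id}}
\DeclareMathOperator{\Sg}{Sg}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{claim}{Claim}
\newenvironment{claimproof}{\begin{proof}[Proof of claim]}{\end{proof}}

\numberwithin{equation}{section}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title[Only sets and semilattices obstruct cube terms]
  {Only sets and semilattices obstruct cube terms in naturally dualizable
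  algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moore proved that a dualizable finite algebra $\A$ has a cube term provided
that $\V(\A)$ omits tame congruence types $\ty1$ and $\ty5$. We remove the
hypothesis on the variety. For every dualizable $\A$ and every pair of elements
of a finite algebra in $\V(\A)$, the only obstruction to the cube identities at
that pair is a two-element quotient which is a set or a semilattice. Hence every
subvariety of $\V(\A)$ omitting types $\ty1$ and $\ty5$ has a cube term. We also
prove that $\A$ has a cube term as soon as its $2$-generated subalgebras omit
these types, and that every finite algebra in $\V(\A)$ omitting them has a
modular congruence lattice. Examples show that the last two results cannot be
merged.
\end{abstract}

\maketitle

\section{Introduction}
A \emph{cube term} for a variety is a term $t(x_1,\ldots,x_k)$ that satisfies,
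for each position $i$, an identity $t(u)\approx x$ with $u\in\{x,y\}^k$ and
$u_i=y$. This common generalization of Maltsev and near unanimity terms was
introduced in \cite{BIMMVW}, where it is shown to imply congruence modularity.

Davey, Heindorf, and McKenzie \cite{DHM} proved that a dualizable algebra in a
congruence distributive variety has a near unanimity term. Moore \cite{Moore}
obtained the analogue for cube terms: if $\A$ is finite, $\V(\A)$ omits types
$\ty1$ and $\ty5$, and $\A$ has no cube term, then $\A$ is inherently
non-dualizable. Kearnes and Szendrei \cite{KS} then proved a partial converse.
Among the other known obstacles to dualizability are non-abelian supernilpotent
congruences of nilpotent Maltsev algebras \cite{BM}, residual largeness of a
congruence meet-semidistributive variety \cite{DPW}, and, for semigroups, a
proper $3$-nilpotent member of the generated variety \cite{Jackson}.

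Moore's hypothesis cannot simply be deleted, since the two-element set and the
two-element semilattice are dualizable and have no cube term. On the other hand,
a single occurrence of type $\ty1$ or $\ty5$ anywhere in $\V(\A)$ violates it.
We show that the conclusion survives away from such occurrences. Let $\A$ be an
arbitrary dualizable finite algebra. We prove the following.
\begin{itemize}
  \item If the $2$-generated subalgebras of $\A$ omit types $\ty1$ and $\ty5$,
    then $\A$ has a cube term (Theorem~\ref{thm:subalgebras}).
  \item Let $a,b$ be elements of a finite algebra in $\V(\A)$. Either an
    idempotent term satisfies the cube identities at $(x,y)=(a,b)$, or the
    subalgebra of the idempotent reduct generated by $a,b$ maps onto a
    two-element set or semilattice in which they fail
    (Theorem~\ref{thm:pairs}). In particular, every subvariety of $\V(\A)$ that
    omits types $\ty1$ and $\ty5$ has a cube term
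    (Corollary~\ref{cor:subvarieties}). The same holds for polynomials in place
    of terms.
  \item If a finite algebra in $\V(\A)$ omits type $\ty5$, then its minimal sets
    of types $\ty2$, $\ty3$, and $\ty4$ have empty tails
    (Theorem~\ref{thm:tails}). If it also omits type $\ty1$, then its congruence
    lattice is modular (Corollary~\ref{cor:modular}).
\end{itemize}
Each of the first two statements implies Moore's theorem, which we do not use.
It is natural to hope for a common strengthening of all three, namely that a
finite algebra in $\V(\A)$ omitting types $\ty1$ and $\ty5$ always has a cube
polynomial. We show that this is false, even for $\A$ itself. Our theorems are
necessary conditions for dualizability; we do not give a characterization.

Section~\ref{sec:dualities} recalls what is needed from the theory of Natural
Dualities. Section~\ref{sec:tools} contains a ghost element lemma based on
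Ramsey's theorem and the required Tame Congruence Theory. The theorems are proved
in Section~\ref{sec:theorems}, and the examples are in
Section~\ref{sec:examples}.

\section{Natural Dualities}\label{sec:dualities}
Our reference is Clark and Davey \cite{CD}. Let $\A$ be a finite algebra and let
$\SP(\A)$ be the quasivariety it generates. The finitely generated free algebras
of $\V(\A)$ are finite and lie in $\SP(\A)$. For $\m{C}\in\SP(\A)$, the set
$\Hom(\m{C},\A)$ is closed in $A^C$ and hence compact. Each $c\in C$ defines a
continuous \emph{evaluation} $h\mapsto h(c)$ from this space to $A$.

An \emph{alter ego} of $\A$ is a discrete structure on $A$ whose relations, and
the graphs of whose total and partial operations, are subuniverses of finite
powers of $\A$. The space $\Hom(\m{C},\A)$ inherits this structure pointwise.
The algebra $\A$ is \emph{dualizable} if it has an alter ego such that, for every
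$\m{C}\in\SP(\A)$, the evaluations are the only continuous structure preserving
maps $\Hom(\m{C},\A)\to A$. A finite algebra is \emph{inherently non-dualizable}
if it does not lie in $\SP(\A)$ for any dualizable $\A$.

Call $\phi:\Hom(\m{C},\A)\to A$ a \emph{local evaluation} if on each finite set
it agrees with some evaluation. A local evaluation preserves the structure of
every alter ego. Conversely, a map preserving all subuniverses of finite powers
of $\A$ is a local evaluation, because $\{(h_1(c),\ldots,h_n(c))\mid c\in C\}$ is
such a subuniverse. This gives the following standard criterion.

\begin{thm}[see \cite{CD}]\label{thm:criterion}
A finite algebra $\A$ is dualizable if and only if, for every $\m{C}\in\SP(\A)$,
every continuous local evaluation $\Hom(\m{C},\A)\to A$ is an evaluation.
\end{thm}

\section{Tools}\label{sec:tools}
Our first lemma is a variant of the ghost element method of Davey, Idziak, Lampe,
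and McNulty \cite{DILM}. In that method the ghost is the limit of a sequence.
Here it is a limit along finite sets chosen by Ramsey's theorem. Let $\cl{F}$ be
the set of non-empty finite subsets of $\omega$, and write
$[i,j)=\{i,\ldots,j-1\}$.

\begin{lem}\label{lem:ghost}
Let $\A$ be dualizable and $\m{C}\in\SP(\A)$. Let elements $c_I,d_{I,J}\in C$ be
given for disjoint $I,J\in\cl{F}$. Suppose that for all $h\in\Hom(\m{C},\A)$ and
all pairwise disjoint $I,J,K\in\cl{F}$,
\begin{equation}\label{eq:ghost}
  h(d_{I,J})=h(d_{I,K})=h(d_{I,J\cup K})
  \quad\Longrightarrow\quad h(c_I)=h(c_{I\cup J}).
\end{equation}
Then there is $g\in C$ with the following property: if $h\in\Hom(\m{C},\A)$ and
$h(c_I)=v$ for all $I$ with $\min I$ sufficiently large, then $h(g)=v$.
\end{lem}
\begin{proof}
Choose $M$ so that every coloring of the pairs from an $M$-element set with $|A|$
colors has a monochromatic triangle. Call an $M$-element set $E\subseteq\omega$
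\emph{$h$-homogeneous with value $v$} if $h(c_{[i,j)})=v$ for all $i<j$ in $E$.
By Ramsey's theorem, any finitely many homomorphisms have a common homogeneous
set $E$, with $\min E$ as large as we like.

We show that two $h$-homogeneous sets $E,E'$ have the same value. Let $\cl{I}$ be
the set of intervals $[i,j)$ with $i<j$ both in $E$ or both in $E'$. Color each
pair $p<q$ of integers above $\max(E\cup E')$ by the tuple
$(h(d_{I,[p,q)}))_{I\in\cl{I}}$, and take a monochromatic triangle $p<q<r$. Put
$J=[p,q)$. Applying \eqref{eq:ghost} with $K=[q,r)$ gives
\[
  h(c_I)=h(c_{I\cup J})\qquad\text{for all } I\in\cl{I}.
\]
Next color each pair $i<j$ from $E$ by $h(d_{J,[i,j)})$, and take a monochromatic
triangle $i<j<k$. Applying \eqref{eq:ghost} to the sets $J$, $[i,j)$, $[j,k)$
gives
\[
  h(c_J)=h(c_{J\cup[i,j)})=h(c_{[i,j)}).
\]
So $E$ has value $h(c_J)$. The same argument shows that $E'$ has this value.

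Let $\phi(h)$ be the common value of the $h$-homogeneous sets. Whether a given
set is $h$-homogeneous with a given value depends on finitely many values of $h$,
so $\phi$ is continuous. It is a local evaluation because finitely many
homomorphisms have a common homogeneous set. By Theorem~\ref{thm:criterion},
$\phi$ is evaluation at some $g\in C$, and this $g$ is as required.
\end{proof}

We always apply the lemma in the following setting. Let $\m{D}\in\SP(\A)$ be
finite, let $P,U\subseteq D$, and let $a,b,c\in U$. A \emph{$P$-polynomial} is a
polynomial of $\m{D}$ whose constants lie in $P$. For pairwise disjoint finite
sets $I_1,\ldots,I_r\subseteq\omega$ and $y_1,\ldots,y_r\in U$, define an element
of $D^{U\sqcup\omega}$ by
\[
  \alpha_{I_1,\ldots,I_r}^{y_1,\ldots,y_r}(z)=\begin{cases}
    z   & \text{if } z\in U,\\
    y_s & \text{if } z\in I_s,\\
    a   & \text{otherwise.}\end{cases}
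\]
The use of the coordinates in $U$ to force idempotence is taken from
\cite{Moore}. Let $\m{C}\leq\m{D}^{U\sqcup\omega}$ be generated by the constant
tuples with value in $P$ and the tuples $\alpha_I^c$ and $\alpha_{I,J}^{c,b}$ for
disjoint $I,J\in\cl{F}$. Every $P$-polynomial, applied coordinatewise, is a
polynomial of $\m{C}$ and so preserves its congruences.

\begin{lem}\label{lem:cube}
In this setting, suppose that $\A$ is dualizable and that \eqref{eq:ghost} holds
for $c_I=\alpha_I^c$ and $d_{I,J}=\alpha_{I,J}^{c,b}$. Then there is a
$P$-polynomial $t(x_1,\ldots,x_k)$, idempotent on $U$, such that for every $i$
there is $u\in\{a,b,c\}^k$ with $u_i=c$ and $t(u)=a$.
\end{lem}
\begin{proof}
Take $g$ from Lemma~\ref{lem:ghost}, and consider the coordinate projections of
$\m{C}$ followed by homomorphisms $\m{D}\to\A$. Since the latter separate points,
$g(z)=z$ for $z\in U$ and $g(z)=a$ for $z\in\omega$. Write
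$g=t(w_1,\ldots,w_k)$, where $t$ is a $P$-polynomial and each $w_i$ has the form
$\alpha_I^c$ or $\alpha_{I,J}^{c,b}$. The coordinates in $U$ show that $t$ is
idempotent on $U$. A coordinate in the set $I$ belonging to $w_i$ supplies the
tuple $u$ for $i$.
\end{proof}

When $b=c$ we abbreviate $\alpha_I^b$ to $\alpha_I$, and \eqref{eq:ghost} becomes
\begin{equation}\label{eq:square}
  h(\alpha_{I\cup J})=h(\alpha_{I\cup K})=h(\alpha_{I\cup J\cup K})
  \quad\Longrightarrow\quad h(\alpha_I)=h(\alpha_{I\cup J}).
\end{equation}

We next list the facts that we need from Hobby and McKenzie \cite{HM}. A
\emph{retraction} is a unary polynomial $\epsilon$ with
$\epsilon\circ\epsilon=\epsilon$. Let $(\delta,\delta')$ be a prime quotient of a
finite algebra $\m{D}$ and let $U$ be a $(\delta,\delta')$-minimal set. The
\emph{traces} in $U$ are the $\delta'|_U$-classes that are not
$\delta|_U$-classes. Their union $N$ is the \emph{body}, and $U\setminus N$ is the
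\emph{tail}.
\begin{enumerate}[label=(T\arabic*)]
  \item $U$ is the range of a retraction, and all $(\delta,\delta')$-minimal sets
    are polynomially isomorphic. If $(x,y)\in\delta'\setminus\delta$, then some
    unary polynomial $r$ with range $U$ has $(r(x),r(y))\notin\delta$. If $s$ is
    a unary polynomial with $s(\delta'|_U)\not\subseteq\delta$, then $s(U)$ is a
    $(\delta,\delta')$-minimal set. Any two $\delta'$-related elements are joined
    by a chain in which consecutive elements are $\delta$-related or lie in a
    common trace \cite[2.8, 2.10]{HM}.
  \item Restriction is a lattice homomorphism from $\Con(\m{D})$ onto
    $\Con(\m{D}|_U)$ \cite[2.3]{HM}.
  \item If $\theta\leq\delta$, then $U/\theta$ is a
    $(\delta/\theta,\delta'/\theta)$-minimal set, and the two quotients have the
    same type \cite[2.18, 5.3]{HM}.
  \item In type $\ty2$, $\m{D}|_U$ has an idempotent ternary polynomial $d$ with
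    $d(n,n,x)=x=d(x,n,n)$ for $n\in N$ and $x\in U$. Fixing any two arguments of
    $d$ in $N$ gives a permutation of $U$ \cite[4.20]{HM}.
  \item In types $\ty3$ and $\ty4$, $N$ is a single two-element trace. For each
    $n\in N$ there is an idempotent binary polynomial $\wedge_n$ of $\m{D}|_U$
    with $n\wedge_n x=x=x\wedge_n n$ for $x\in U$ \cite[4.17]{HM}.
\end{enumerate}
By (T1), a unary polynomial of $\m{D}|_U$ is a permutation or maps $\delta'|_U$
into $\delta$. Polynomial permutations of $U$ map the body onto itself and the
tail onto itself.

The last tool is a form of the Shifting Lemma that assumes only that one algebra
omits types $\ty1$ and $\ty5$. Its four-element configuration is the one behind
the terms of Kearnes and Kiss \cite[Theorem 5.28]{KK} that were used in
\cite{Moore}.

\begin{lem}\label{lem:rectangle}
Let $\m{G}$ be a finite algebra with congruences $\eta_1\wedge\eta_2=0$. Let
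$g_{00},g_{01},g_{10},g_{11}\in G$ satisfy $g_{i0}\;\eta_1\;g_{i1}$ and
$g_{0j}\;\eta_2\;g_{1j}$ for all $i,j$. If $h$ is a homomorphism on $\m{G}$ with
\[
  h(g_{00})\neq h(g_{01})=h(g_{10})=h(g_{11}),
\]
then $h(\m{G})$ has a prime quotient of type $\ty1$ or $\ty5$.
\end{lem}
\begin{proof}
Let $\delta\geq\ker h$ be a congruence maximal for not containing
$(g_{00},g_{11})$, and let $\delta'$ be its unique cover. By (T3) it suffices to
show that $(\delta,\delta')$ has type $\ty1$ or $\ty5$. By (T1) there is a unary
polynomial $r$ onto a minimal set such that the elements $u_{ij}=r(g_{ij})$ lie in
one trace and $(u_{00},u_{11})\notin\delta$. The $u_{ij}$ satisfy the same
relations modulo $\eta_1$ and $\eta_2$ as the $g_{ij}$, and
$u_{01}\;\delta\;u_{10}\;\delta\;u_{11}$.

In types $\ty3$ and $\ty4$ the trace has two elements, so $u_{01}=u_{10}=u_{11}$.
Then $(u_{00},u_{11})\in\eta_1\wedge\eta_2=0$, a contradiction. In type $\ty2$ put
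$v=d(u_{01},u_{11},u_{10})$. Then
\[
  v\;\eta_1\;d(u_{00},u_{11},u_{11})=u_{00}
  \qquad\text{and}\qquad
  v\;\eta_2\;d(u_{11},u_{11},u_{00})=u_{00},
\]
so $v=u_{00}$. But $v\;\delta\;d(u_{11},u_{11},u_{11})=u_{11}$, again a
contradiction.
\end{proof}

\section{The Theorems}\label{sec:theorems}
\begin{thm}\label{thm:subalgebras}
The following are equivalent for a dualizable finite algebra $\A$.
\begin{enumerate}
  \item $\A$ has a cube term.
  \item $\V(\A)$ is congruence modular.
  \item $\V(\A)$ omits types $\ty1$ and $\ty5$.
  \item Every $2$-generated subalgebra of $\A$ omits types $\ty1$ and $\ty5$.
\end{enumerate}
\end{thm}
\begin{proof}
The implication (1)$\Rightarrow$(2) is in \cite{BIMMVW}, (2)$\Rightarrow$(3) is in
\cite[8.5]{HM}, and (3)$\Rightarrow$(4) is trivial. Assume (4). In the setting of
Lemma~\ref{lem:cube}, let $\m{D}$ be the free algebra of $\V(\A)$ on $x,y$, and
take $U=D$, $P=\emptyset$, $a=x$, and $b=c=y$.

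Suppose that the premise of \eqref{eq:square} holds, and let $\m{G}\leq\m{C}$ be
the finite algebra generated by
\[
  g_{00}=\alpha_I,\qquad g_{10}=\alpha_{I\cup J},\qquad
  g_{01}=\alpha_{I\cup K},\qquad g_{11}=\alpha_{I\cup J\cup K}.
\]
Let $\eta_1$ be agreement on $J$ and let $\eta_2$ be agreement outside $J$. The
algebra $h(\m{G})\leq\A$ is generated by $h(g_{00})$ and $h(g_{11})$, so it omits
types $\ty1$ and $\ty5$. Lemma~\ref{lem:rectangle} gives $h(g_{00})=h(g_{10})$,
which proves \eqref{eq:square}. The term supplied by Lemma~\ref{lem:cube}
satisfies the cube identities at the free generators, so it is a cube term.
\end{proof}

For algebras of finite signature, condition (4) can be tested in polynomial time
by the algorithm of \cite{BKPS}.

We now drop all assumptions on types. Following Markovi\'c, Mar\'oti, and McKenzie
\cite{MMM}, for elements $a,b$ of an algebra write $a\prec b$ if there is a term
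operation $t(x_1,\ldots,x_k)$ such that for every $i$ there is $u\in\{a,b\}^k$
with $u_i=b$ and $t(u)=a$. Call an algebra on $\{0,1\}$ \emph{conjunctive} if each
basic operation is the minimum of a non-empty set of its variables. Such an algebra
is term equivalent to a set or a semilattice, and $1\not\prec0$ in it. We write
$\m{B}^{\idem}$ for the algebra on $B$ whose operations are the idempotent term
operations of $\m{B}$.

\begin{thm}\label{thm:pairs}
Let $\A$ be a dualizable finite algebra. Let $\m{B}$ be a finite member of
$\V(\A)$, or an expansion of one by constants, and let $a,b\in B$. Exactly one of
the following holds.
\begin{enumerate}
  \item $a\prec b$ in $\m{B}^{\idem}$.
  \item $\Sg^{\m{B}^{\idem}}(a,b)$ has a homomorphism onto a conjunctive algebra
    that sends $a$ to $1$ and $b$ to $0$.
\end{enumerate}
\end{thm}
\begin{proof}
The conditions are incompatible because homomorphisms preserve $\prec$. To prove
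that one of them holds, we first lift the problem to $\SP(\A)$.

Choose a finite $\m{D}\in\SP(\A)$ and a homomorphism $\pi$ from $\m{D}$ onto the
reduct of $\m{B}$ to the signature of $\A$. Let $P$ be the preimage of the set of
added constants. The $P$-polynomials then induce exactly the term operations of
$\m{B}$. Among the unary $P$-polynomials that induce the identity, choose
$\epsilon$ with the smallest range $U$. Replacing $\epsilon$ by a power, we may
assume that it is a retraction. Note that $\pi(U)=B$. Let $\m{U}$ be the algebra
on $U$ whose operations are the restrictions of those $P$-polynomials that have
range in $U$ and are idempotent on $U$.

Each operation of $\m{U}$ induces an operation of $\m{B}^{\idem}$. Conversely,
suppose that a $P$-polynomial $t$ induces an idempotent operation of $\m{B}$. Then
$\sigma(x)=\epsilon t(\epsilon(x),\ldots,\epsilon(x))$ induces the identity, and
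$\sigma(D)=\sigma(U)\subseteq U$. By the choice of $\epsilon$, the map $\sigma$
permutes $U$, say with order $n$. Hence $\sigma^{n-1}\epsilon t$ is an operation
of $\m{U}$ that induces the same operation as $t$. We may therefore regard
$\m{B}^{\idem}$ as the image of $\m{U}$ under $\pi$.

Choose $a',b'\in U$ with $\pi(a')=a$ and $\pi(b')=b$ so that
$\m{S}=\Sg^{\m{U}}(a',b')$ has as few elements as possible. By idempotence,
$\m{S}^2$ is generated by $\{a',b'\}^2$. Let $\Theta$ be the least congruence of
$\m{S}^2$ that identifies $(a',b')$, $(b',a')$, and $(b',b')$. Put
$\m{L}=\m{S}^2/\Theta$, write $[x,y]$ for the class of $(x,y)$, and let
$e=[a',a']$ and $f=[b',b']$. Then $e$ and $f$ generate $\m{L}$. Comparing values
on generators shows that
\[
  [x,y]=[y,x],\qquad [x,b']=f,\qquad [x,a']=[x,x]
\]
for all $x,y\in S$. Define the surjective homomorphism $\lambda:\m{S}\to\m{L}$ by
$\lambda(x)=[x,a']$, and let $N=\lambda^{-1}(e)$.

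The first claim is in the spirit of the connection between rectangulation and
compatible semilattice operations in \cite[Chapter 5]{KK}.

\begin{claim}
There is a semilattice operation $\vee$ on $L$, with least element $e$ and
greatest element $f$, which is a homomorphism $\m{L}^2\to\m{L}$ and is compatible
with every congruence of $\m{L}$.
\end{claim}
\begin{claimproof}
If $y=s(a',b')$ for a term $s$, then $(x,y)=s((x,a'),(x,b'))$, so
$[x,y]=s(\lambda(x),f)$. Thus $[x,y]$ depends on $x$ only through $\lambda(x)$
and, by symmetry, on $y$ only through $\lambda(y)$. So
$\lambda(x)\vee\lambda(y)=[x,y]$ defines a commutative idempotent homomorphism
$\m{L}^2\to\m{L}$, and
\[
  p\vee s(e,f)=s(p,f)
\]
for all $p\in L$ and all binary terms $s$. In particular $p\vee e=p$ and
$p\vee f=f$. The maps $p\mapsto p\vee r$ are polynomials of $\m{L}$, so $\vee$ is
compatible with every congruence. Finally, if $r=s(e,f)$, then
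\[
  (p\vee q)\vee r=s(p\vee q,\,p\vee f)=s(p,p)\vee s(q,f)=p\vee(q\vee r).
  \qedhere
\]
\end{claimproof}

For an operation $t$, put $t_i(q)=t(e,\ldots,e,q,e,\ldots,e)$, with $q$ in position
$i$. By the claim, $t$ is monotone, each $t_i$ preserves joins, and
\begin{equation}\label{eq:join}
  t(q_1,\ldots,q_k)=\bigvee_i t_i(q_i),\qquad\qquad q=\bigvee_i t_i(q).
\end{equation}
The same is true in every quotient of $\m{L}$.

\begin{claim}
For each $c\in N$ there is an operation $t(x_1,\ldots,x_k)$ of $\m{U}$ such that
for every $i$ there is $u\in\{a',b',c\}^k$ with $u_i=c$ and $t(u)=a'$.
\end{claim}
\begin{claimproof}
We apply Lemma~\ref{lem:cube} to $\m{D},P,U$ and the elements $a',b',c$. Suppose
that the premise of \eqref{eq:ghost} holds for $h,I,J,K$. For $x,y\in S$ put
$\psi(x,y)=\alpha_{I,J,K}^{c,x,y}$. The operations of $\m{U}$ are idempotent, so
$\psi$ commutes with them. It sends the generators $(a',a')$, $(b',a')$,
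$(a',b')$, $(b',b')$ of $\m{S}^2$ to
\[
  c_I,\qquad d_{I,J},\qquad d_{I,K},\qquad d_{I,J\cup K},
\]
respectively. Hence $\psi(S^2)\subseteq C$, and $\ker(h\psi)$ is a congruence of
$\m{S}^2$ containing $\Theta$. Since $[c,a']=e$, we obtain
\[
  h(c_{I\cup J})=h\psi(c,a')=h\psi(a',a')=h(c_I).
\]
So \eqref{eq:ghost} holds. If $t$ is the polynomial supplied by
Lemma~\ref{lem:cube}, then $\epsilon t$ is the required operation.
\end{claimproof}

\begin{claim}
If $c\in N$, $c'\in S$, and $\pi(c')=\pi(c)$, then $c'\in N$.
\end{claim}
\begin{claimproof}
Suppose that $q=\lambda(c')\neq e$, and take $t$ for $c$ from the previous claim.
By \eqref{eq:join} there is $i$ with $t_i(q)\neq e$. Take the tuple $u$ for this
$i$, replace its $i$-th entry by $c'$, and let $a''$ be the value of $t$ on the new
tuple. Then $\pi(a'')=\pi(t(u))=a$, and $p=\lambda(a'')$ satisfies $p\geq t_i(q)$.
In particular $p\neq e$.

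The set $\{x\in S\mid\lambda(x)\geq p\}$ is a subuniverse, because the operations
of $\m{L}$ are monotone and idempotent. It contains $a''$ and $b'$ but not $a'$.
This contradicts the minimality of $\m{S}$.
\end{claimproof}

If $e=f$, then $b'\in N$. The second claim with $c=b'$ gives $a'\prec b'$ in
$\m{U}$, and applying $\pi$ gives (1).

Suppose that $e\neq f$. By the third claim, $N$ is a class of the join of
$\ker\lambda$ and $\ker(\pi|_S)$. Let $\m{L}'$ be the quotient of $\m{S}$ by this
join. It is a quotient both of $\m{L}$ and of $\Sg^{\m{B}^{\idem}}(a,b)$, and the
images $e,f$ of $a,b$ in it are distinct. Let $m$ be a maximal element of
$L'\setminus\{f\}$.

For an operation $t$ and a position $i$, consider
$M_i=\{q\in L'\mid t_i(q)\leq m\}$. This set is closed downward and under joins,
and it contains $m$ because $t_i(m)\leq m$. If it contains some $q\not\leq m$, then
it contains $q\vee m=f$. So $M_i$ is either $\{q\mid q\leq m\}$ or $L'$. By
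\eqref{eq:join}, we have $t(q_1,\ldots,q_k)\leq m$ if and only if $q_i\leq m$ for
all $i$ with $M_i\neq L'$. There is at least one such $i$, since $t(f,\ldots,f)=f$.
The characteristic function of $\{q\mid q\leq m\}$ is therefore a homomorphism from
$\m{L}'$ onto a conjunctive algebra. It sends $e$ to $1$ and $f$ to $0$, so (2)
holds.
\end{proof}

\begin{cor}\label{cor:subvarieties}
Let $\A$ be a dualizable finite algebra. Let $\cl{W}$ be a subvariety of $\V(\A)$,
or the variety generated by an expansion by constants of a finite member of
$\V(\A)$. If $\cl{W}$ omits types $\ty1$ and $\ty5$, then $\cl{W}$ has a cube term.
\end{cor}
\begin{proof}
Apply Theorem~\ref{thm:pairs} to the free algebra of $\cl{W}$ on $x,y$ and the pair
$(x,y)$. By \cite[9.8]{HM}, $\cl{W}$ satisfies an idempotent Maltsev condition that
fails in semilattices. Alternative (2) would interpret the terms of this condition
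in the two-element semilattice. So $x\prec y$, which means that $\cl{W}$ has a cube
term.
\end{proof}

Thus the algebras that Moore's theorem excludes from $\SP(\A)$ are in fact excluded
from $\V(\A)$, for every dualizable $\A$. In the last theorem the hypothesis
concerns just one algebra, and not even its subalgebras.

\begin{thm}\label{thm:tails}
Let $\A$ be a dualizable finite algebra, and let $\m{B}\in\V(\A)$ be a finite
algebra that omits type $\ty5$. Then every minimal set of $\m{B}$ of type $\ty2$,
$\ty3$, or $\ty4$ has empty tail.
\end{thm}
\begin{proof}
Suppose not, and write $\m{B}=\m{D}/\theta$ with $\m{D}\in\SP(\A)$ finite. By (T1)
and (T3), $\m{D}$ has a prime quotient $(\delta,\delta')$ of type $\ty2$, $\ty3$,
or $\ty4$, with $\theta\leq\delta$, and a $(\delta,\delta')$-minimal set $U$ with
body $N\neq U$. The first claim is well known (see \cite{Kiss}); we include its
short proof.

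\begin{claim}
$N$ is a class of a congruence of $\m{D}|_U$.
\end{claim}
\begin{claimproof}
In types $\ty3$ and $\ty4$ it is a class of $\delta'|_U$. In type $\ty2$, let $s$
be a unary polynomial of $\m{D}|_U$ with $s(n)\in N$ for some $n\in N$. It suffices
to show that $s(N)\subseteq N$. This is clear if $s$ is a permutation, so assume
that $s(\delta'|_U)\subseteq\delta$. On the trace containing $n$, the polynomial
$d(x,n,s(x))$ agrees modulo $\delta$ with the permutation $d(x,n,s(n))$. It is
therefore a permutation. For $n'\in N$ we get $d(n',n,s(n'))\in N$. Since
$d(n',n,x)$ is also a permutation, $s(n')\in N$.
\end{claimproof}

By (T2) there is a largest congruence $\beta$ of $\m{D}$ such that $N$ is a union
of $\beta|_U$-classes. We have $\beta\geq\delta'$, and by the claim $N$ is a single
$\beta|_U$-class. Since $N\neq U$, the congruence $\beta$ has a cover $\beta'$, and
$\beta'$ relates an element of $N$ to an element of $U\setminus N$.

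Join these two elements by a chain for $(\beta,\beta')$ as in (T1), and apply a
retraction onto $U$ to the chain. At some step the image leaves $N$. That step is
not a pair in $\beta$, so by (T1) we obtain a $(\beta,\beta')$-minimal set
$V\subseteq U$ and elements
\[
  a\in N,\qquad b\in U\setminus N
\]
that lie in one trace of $V$. Let $\epsilon$ be a retraction with range $V$. It
fixes $a$ and $b$. Since $N$ is a $\beta|_U$-class, $\epsilon(N)\subseteq N$.

Put $x\circ y=d(x,a,y)$ if $(\delta,\delta')$ has type $\ty2$, and
$x\circ y=x\wedge_a y$ otherwise. Then $a\circ x=x=x\circ a$ for $x\in U$. The
polynomial $\epsilon(x\circ y)$ preserves the trace of $V$ containing $a$ and $b$,
and modulo $\beta$ it depends there on both variables. So $(\beta,\beta')$ does not
have type $\ty1$. It does not have type $\ty5$ either, because $\beta\geq\theta$.
Hence (T4) or (T5) applies to $V$. We denote the resulting polynomials of
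$\m{D}|_V$ by $d'$ and $\wedge'_b$.

\begin{claim}
$\m{D}|_U$ has an idempotent polynomial $t(x_1,\ldots,x_k)$ such that for every $i$
there is $u\in\{a,b\}^k$ with $u_i=b$ and $t(u)=a$.
\end{claim}
\begin{claimproof}
We apply Lemma~\ref{lem:cube} with $P=D$ and $c=b$, and then compose with a
retraction onto $U$. Suppose that the premise of \eqref{eq:square} holds. According
to the type of $(\beta,\beta')$, we have
\[
  \epsilon(\alpha_I)
  =d'\big(\epsilon(\alpha_{I\cup J}),\,\epsilon(\alpha_{I\cup J\cup K}),\,
    \epsilon(\alpha_{I\cup K})\big)
  \quad\text{or}\quad
  \epsilon(\alpha_I)=\epsilon(\alpha_{I\cup J})\wedge'_b\epsilon(\alpha_{I\cup K}).
\]
Indeed, both right-hand sides equal $a$ on $J\cup K$, and at every other coordinate
their arguments coincide. These arguments have the same image under $h$, and $d'$
and $\wedge'_b$ are idempotent on $V$. Therefore
\begin{equation}\label{eq:retracted}
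  h(\epsilon(\alpha_I))=h(\epsilon(\alpha_{I\cup J})).
\end{equation}

It remains to remove $\epsilon$. Define
\[
  p(x,y)=\begin{cases}
    d(x,\epsilon(x),\epsilon(y)) & \text{if $(\delta,\delta')$ has type $\ty2$},\\
    x\wedge_a\epsilon(y)         & \text{otherwise},
  \end{cases}
\]
and let $\sigma(x)=p(x,x)$. Since $\epsilon(N)\subseteq N$ and $\epsilon(a)=a$,
(T4) and (T5) show that $\sigma$ is the identity on $N$. So $\sigma$ permutes $U$.
Also $p(a,b)=b=\sigma(b)$, which gives
\[
  p(\alpha_I,\alpha_I)=\sigma(\alpha_I)
  \qquad\text{and}\qquad
  p(\alpha_I,\alpha_{I\cup J})=\sigma(\alpha_{I\cup J}).
\]
The polynomial $p$ involves $y$ only through $\epsilon(y)$, so
\eqref{eq:retracted} yields $h(\sigma(\alpha_I))=h(\sigma(\alpha_{I\cup J}))$.
Applying a power of $\sigma$ that inverts it on $U$ proves \eqref{eq:square}.
\end{claimproof}

\begin{claim}
$\epsilon(\delta'|_U)\subseteq\delta$.
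\end{claim}
\begin{claimproof}
Otherwise $\epsilon$ permutes $U$, so $V=U$. The $(\beta,\beta')$-trace containing
$a$ then includes $N\cup\{b\}$, which has at least three elements. So
$(\beta,\beta')$ has type $\ty2$. But now $d'(b,a,x)$ is a polynomial permutation of
$U$ that sends $a\in N$ to $b\notin N$, which is impossible.
\end{claimproof}

We can now finish the proof. Let $N_0$ be the $(\delta,\delta')$-trace of $U$
containing $a$. The polynomial $t$ is idempotent, so it is not constant modulo
$\delta$ on $N_0^k$. Hence there are a position $i$ and elements $n_j\in N_0$, for
$j\neq i$, such that $t(n_1,\ldots,x,\ldots,n_k)$ is not constant modulo $\delta$ on
$N_0$. Take the tuple $u\in\{a,b\}^k$ for this $i$. Put $s_i(x)=x$, and for $j\neq i$
put
\[
  s_j(x)=\begin{cases}
    n_j\circ\epsilon(x) & \text{if } u_j=b,\\
    n_j                 & \text{if } u_j=a.
  \end{cases}
\]
By the last claim, $s_j(x)\;\delta\;n_j$ for $x\in N_0$ and $j\neq i$. So
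$s(x)=t(s_1(x),\ldots,s_k(x))$ is not constant modulo $\delta$ on $N_0$, and it is
therefore a permutation of $U$. On the other hand, $n_j\;\beta\;a$ for $j\neq i$, so
$s_j(b)\;\beta\;u_j$ for all $j$. Thus $s(b)\;\beta\;t(u)=a$, and $s(b)\in N$. A
polynomial permutation cannot send a tail element into the body, so this is a
contradiction.
\end{proof}

\begin{cor}\label{cor:modular}
Let $\A$ be a dualizable finite algebra. Every finite $\m{B}\in\V(\A)$ that omits
types $\ty1$ and $\ty5$ has a modular congruence lattice.
\end{cor}
\begin{proof}
We argue as in \cite[Chapter 8]{HM}. By Theorem~\ref{thm:tails}, (T4), and (T5),
each minimal set $U$ of $\m{B}$ has two elements or carries a Maltsev polynomial. So
$\Con(\m{B}|_U)$ is modular. The restriction homomorphisms of (T2) separate every
covering pair of $\Con(\m{B})$, and hence embed it in the product of these lattices.
\end{proof}

\section{Examples}\label{sec:examples}
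The two-element implication algebra generates a congruence distributive variety. It
has no cube term, since each of its term operations is bounded below by one of its
variables. By Corollary~\ref{cor:subvarieties}, every finite algebra whose variety
contains it is inherently non-dualizable. One such algebra is
$\{0,1\}\times\mathbb{Z}_2$ with the operation $(x,i)\to(y,j)=(x\to y,\,i+1)$. Every
non-trivial member of its quasivariety maps onto a two-element essentially unary
algebra, so Moore's theorem applies to none of them.

We now show where the theorems stop. For $s\in\{1,2\}$, let $\Omega_s$ be the set of
operations of positive arity on $\{0,1,2\}$ with range contained in $\{0,s\}$. Define
three algebras as follows.
\begin{itemize}
  \item $\m{T}$ has universe $\{0,1,2\}$ and basic operations
    $\Omega_1\cup\Omega_2$.
  \item $\m{E}$ is the reduct of $\m{T}$ to those basic operations that take the
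    value $0$ whenever all arguments lie in $\{0,2\}$.
  \item $\m{O}$ has universe $\{0,2\}$ and the signature of $\m{T}$, and all of its
    basic operations are constantly $0$.
\end{itemize}

\begin{prop}\label{prop:examples}
The algebras $\m{T}$ and $\m{E}$ are simple of type $\ty3$ and have no cube
polynomial. The algebras $\m{E}$ and $\m{T}\times\m{O}$ are dualizable. The algebra
$\m{T}$ embeds in $\m{T}\times\m{O}$ but is not dualizable.
\end{prop}
\begin{proof}
The unary operations of $\m{T}$ show that it is simple. The set $\{0,1\}$ is minimal
and carries all Boolean functions, so the type is $\ty3$. Every polynomial other than
a projection takes at most two values, so there is no cube polynomial. For a basic
operation $t(\bar x)$ of $\m{T}$, the operation that equals $t(\bar x)$ when $y=1$
and $0$ otherwise is a basic operation of $\m{E}$. Thus $\m{E}$ and $\m{T}$ have the
same polynomials. The algebra $\m{T}$ has no proper subalgebras, so it is not
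dualizable by Theorem~\ref{thm:subalgebras}. It is isomorphic to
$\m{T}\times\{0\}\leq\m{T}\times\m{O}$.

Let $\A$ be $\m{E}$ or $\m{T}\times\m{O}$, let $\m{C}\in\SP(\A)$, and let $\phi$ be a
continuous local evaluation on $X=\Hom(\m{C},\A)$. We may assume that
$X\neq\emptyset$. Let $C_s$ be the set of values in $\m{C}$ of the basic operations
that come from $\Omega_s$, and put $W=C\setminus(C_1\cup C_2)$. For $Y\subseteq W$,
let $\chi_Y$ send $Y$ to $2$ and the rest of $C$ to $0$. Put $h_Y=\chi_Y$ if
$\A=\m{E}$. Otherwise put $h_Y=(h_0,\chi_Y)$, for a fixed homomorphism
$h_0:\m{C}\to\m{T}$. Then $h_Y\in X$, and $Y\mapsto h_Y$ is continuous on $2^W$.

Call $Y$ \emph{large} if $\phi(h_Y)$ is $2$, or in the product case has second
component $2$. An element $c$ with $h_Y(c)=\phi(h_Y)$ lies in $Y$ if and only if $Y$
is large.

Suppose that $W$ is large. By continuity some finite $Y$ is large. Choose $c$ whose
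evaluation agrees with $\phi$ at $h_Y$ and at all $h_{\{y\}}$ with $y\in Y$. Then
$c\in Y$ and $\{c\}$ is large. For any $h\in X$, an element whose evaluation agrees
with $\phi$ at both $h$ and $h_{\{c\}}$ must be $c$. So $\phi$ is evaluation at $c$.

Suppose that $W$ is not large. Adjoining $h_W$ to a finite subset of $X$ shows that
$\phi$ agrees on that subset with evaluation at an element of $C_1\cup C_2$. Since the
union of two finite sets is finite, a single $s$ works for all finite subsets. The
evaluations at elements of $C_s$ take values in $\{0,s\}$, which in the product case
we identify with $\{0,s\}\times\{0\}$. They are closed under pointwise minimum and
maximum. Indeed, if $t$ and $t'$ are basic operations from $\Omega_s$, then so are
$\min(t(\bar x),t'(\bar y))$ and $\max(t(\bar x),t'(\bar y))$.

Fix $h\in X$. For each $h'\in X$, one of these evaluations agrees with $\phi$ at $h$
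and on a neighborhood of $h'$. By compactness, a minimum of finitely many of them is
at most $\phi$ everywhere and equals $\phi$ on a neighborhood of $h$. By compactness
again, a maximum of finitely many such minima equals $\phi$. So $\phi$ is an
evaluation, and Theorem~\ref{thm:criterion} shows that $\A$ is dualizable.
\end{proof}

The idempotent term operations of $\m{T}$ are projections, so $\V(\m{T})$ admits type
$\ty1$. Thus Theorem~\ref{thm:subalgebras} proves non-dualizability for an algebra to
which Moore's theorem does not apply. The embedding of $\m{T}$ in $\m{T}\times\m{O}$
shows that this conclusion cannot be strengthened to inherent non-dualizability. It
also shows that in Corollary~\ref{cor:subvarieties} it is not enough for the
subalgebras of a generator of $\cl{W}$ to omit types $\ty1$ and $\ty5$. Finally,
$\m{E}$ shows that condition (4) of Theorem~\ref{thm:subalgebras} cannot be replaced
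by the condition that $\A$ itself omits these types, and that the conclusion of
Corollary~\ref{cor:modular} cannot be improved to the existence of a cube polynomial.

\end{document}
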